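\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
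\newcommand{\zem}{\mathfrak Z}
\newcommand{\F}{\mathrm F}
\newcommand{\rF}{\tilde{\mathrm F}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Algebras of screening operators beyond the subpolar region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the algebra generated by the non-local screening operators of a free field theory. For every complex Gram matrix it is a pre-Nichols algebra, and it equals the Nichols algebra unless a defining relation has integral conformal weight at most one. In particular the Nichols algebra action found by Lentner is faithful.

We then construct Weyl reflections between algebras of screenings, using a duality of generalized Selberg integrals. This determines the algebra for every lattice that realizes a finite-dimensional diagonal Nichols algebra: a root vector is truncated precisely when its root has positive norm. It also determines the algebra for a root lattice rescaled by any complex number. These results prove conjectures of Lentner and of Flandoli and Lentner.
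\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\alpha_1,\dots,\alpha_r$ be linearly independent vectors in a complex vector space with a nondegenerate symmetric bilinear form, and put
\[ m_{ij}=(\alpha_i,\alpha_j),\qquad q_{ij}=e^{\pi\ii m_{ij}}. \]
The associated Heisenberg vertex algebra has Fock modules $\V_\lambda$. Integrating the vertex operator of $e^{\alpha_i}$ once around the unit circle gives the \emph{screening operator} $\zem_i$ from $\V_\lambda$ to the algebraic closure $\overline\V_{\lambda+\alpha_i}$. The integrand is in general multivalued. That such contour integrals behave like generators of a quantum group goes back to \cite{BMP90,FF96}, and Semikhatov and Tipunin \cite{ST12} recognized Nichols algebras as the right framework.

Lentner \cite[Theorem 7.1]{Len21} proved that the $\zem_i$ satisfy the relations of the Nichols algebra $\B(q)$ if the lattice is positive definite and all $m_{ii}\le 1$. These assumptions make the parameters \emph{subpolar}, so that all integrals involved converge absolutely. He conjectured that there are no further relations \cite[Remark 7.2]{Len21}. For negative definite lattices he predicted the Kac--De Concini--Procesi quantum group, and more generally an extension of the Nichols algebra by powers of Cartan root vectors \cite[Section 6.4]{Len21}.

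Flandoli and Lentner \cite{FL22} classified the lattices that \emph{realize} finite-dimensional Nichols algebras, and they continued several relations analytically. For a simply-laced root lattice rescaled by a rational number $\eta\notin\frac12\Z$, they showed that the algebra of screenings is a quotient of the small quantum Borel algebra if $0<\eta<1$, and a quotient of the Kac--De Concini--Procesi Borel algebra if $\eta<0$. For $\eta>1$ they obtained the Serre relations and the truncation of simple root vectors. They conjectured that the other root vectors are truncated as well, and that all these surjections are isomorphisms. The additional relations at small orders of $q$ remained open, as did much of the super case. They named a reflection theory of screening operators as a possible tool. The recent account \cite[Section 7.4]{Len26} still assumes subpolarity.

\subsection{Main Results}

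For $\gamma=\sum\gamma_i\alpha_i$ with $\gamma_i\in\N_0$ put $|\gamma|=\sum\gamma_i$ and
\[ h(\gamma)=\tfrac12(\gamma,\gamma)+\sum_i\gamma_i\bigl(1-\tfrac12m_{ii}\bigr). \]
This is the conformal weight of $e^\gamma$ when all $e^{\alpha_i}$ have weight one. Subpolarity means $\re h(\gamma)>1$ for $|\gamma|\ge2$. We call $\gamma$ \emph{resonant} if $|\gamma|\ge2$ and $h(\gamma)\in\{1,0,-1,\dots\}$.

As in \cite{FL22}, products of screening operators are defined by analytic continuation of their integral formula. We show that the continuation exists unless some $h(\gamma)$ is a nonpositive integer. In that case the products can diverge, and we take a finite part (Definition \ref{def_screening}). This defines the algebra of screenings $\cZ(m)$ for every $m$.

\begin{introtheorem}\label{A}
Let $m$ be any symmetric complex matrix.
\begin{enumerate}[a)]
\item The screening operators satisfy the same relations on every Fock module, and $\cZ(m)$ is a graded braided Hopf algebra that surjects onto $\B(q)$. So whenever the Nichols relations hold, there are no others.
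\item If no defining relation of $\B(q)$ has resonant degree, then $\cZ(m)=\B(q)$.
\end{enumerate}
\end{introtheorem}

Resonances do occur in the main examples, and then conformal weights alone do not decide whether a relation holds. We treat them by constructing the reflection theory (Main Theorem \ref{thm_reflection}). Let $\tilde\B(q)$ be Angiono's distinguished pre-Nichols algebra, with root vectors $x_\beta$, and put $N_\beta=\ord e^{\pi\ii(\beta,\beta)}$.

\begin{introtheorem}\label{B}
Let $m$ realize a finite-dimensional Nichols algebra $\B(q)$. Then
\[ \cZ(m)=\tilde\B(q)\big/\bigl(x_\beta^{N_\beta}\ :\ \beta\text{ a positive root with }(\beta,\beta)>0\bigr), \]
and its Hilbert series is
\begin{equation}\label{eq_hilbert}
\prod_{(\beta,\beta)>0}\frac{1-t^{N_\beta\beta}}{1-t^\beta}\prod_{(\beta,\beta)<0}\frac1{1-t^\beta}.
\end{equation}
In particular $\cZ(m)=\B(q)$ if and only if all roots have positive norm.
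\end{introtheorem}

\begin{introtheorem}\label{C}
Let $\g$ be a finite-dimensional semisimple Lie algebra, let $\eta\in\C$, and put $m_{ij}=\eta(\alpha_i,\alpha_j)_\g$ and $v=e^{\pi\ii\eta}$. Then $\cZ(m)$ is the subalgebra generated by the simple root vectors in Lusztig's form of $U_v(\g)^+$ if $\re\eta>0$, and in the De Concini--Procesi form if $\re\eta\le0$.
\end{introtheorem}

Suppose that $\eta$ is rational and that $\ord(v^2)$ exceeds the lacing number of $\g$. Then we get exactly $u_v(\g)^+$ for all $\eta>0$, and exactly the Kac--De Concini--Procesi algebra for all $\eta<0$. This proves the conjectures recalled above. We do not determine $\cZ(m)$ for every resonant matrix, and we do not treat non-diagonal braidings.

\subsection{Annotated Table of Contents}\

\smallskip\noindent
{\sc 2. Nichols algebras and pre-Nichols algebras.} We recall the quantum symmetrizer and the subalgebras generated by iterated commutators.

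\smallskip\noindent
{\sc 3. Screening operators and distributions.} We attach to each word a distribution that is entire in $m$, and we continue Lentner's quantum symmetrizer formula to all parameters. Sussman \cite{Su23} has analogous continuation results for Selberg-like integrals on an interval.

\smallskip\noindent
{\sc 4. The Hopf algebra of screenings.} We prove Theorem \ref{A}. Moving two groups of points apart produces the coproduct, so the first Nichols relation to fail is a contact term on the diagonal. This is an analytic counterpart of the description of Nichols algebras by intersection cohomology in \cite{KS20}.

\smallskip\noindent
{\sc 5. Example: Powers and iterated commutators.} We evaluate the distributions of $x_i^n$ and $\mathrm{ad}(x_i)^kx_j$.

\smallskip\noindent
{\sc 6. Reflections.} We prove a duality of integrals and deduce the reflection theorem. The conditions for reflectability are taken from \cite{Se14,FL22}. The proof uses the screened vertex operators of \cite{TK86,Fe89}, the familiar reflection of Virasoro Fock modules, and a confluence limit of the kind known for irregular conformal blocks \cite{Na15}. For reflections of fermionic screenings at the level of $W$-algebras see \cite{LS16}.

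\smallskip\noindent
{\sc 7. Applications to Nichols algebras and quantum groups.} We prove Theorems \ref{B} and \ref{C}. A similar dependence of the integral form on the sign of the level appears for affine Lie algebras in \cite{Ga18}.

\section{Nichols Algebras and Pre-Nichols Algebras}

Let $\T$ be the free algebra on $x_1,\dots,x_r$, graded by $\deg x_i=\alpha_i$. It is a braided Hopf algebra in which the $x_i$ are primitive and $(1\otimes x_i)(x_j\otimes1)=q_{ij}\,x_j\otimes x_i$. The \emph{quantum symmetrizer} $\Sh$ sends a word of length $n$ to the sum of its $n!$ rearrangements, with a factor $q_{ij}$ for every pair of letters $x_i,x_j$ whose order is reversed. Its kernel is a Hopf ideal.

\begin{definition}
The \emph{Nichols algebra} is $\B(q)=\T/\ker\Sh$. A \emph{defining relation} is a homogeneous element of $\ker\Sh$ that is not in the ideal generated by the relations of lower degree. A \emph{pre-Nichols algebra} is the quotient of $\T$ by a graded Hopf ideal contained in $\ker\Sh$.
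\end{definition}

Fix $i$. For $j\ne i$ put $y^\pm_{j,0}=x_j$ and
\begin{gather*}
y^+_{j,k+1}=x_iy^+_{j,k}-q_{ii}^kq_{ij}\,y^+_{j,k}x_i,\qquad
y^-_{j,k+1}=y^-_{j,k}x_i-q_{ii}^kq_{ij}\,x_iy^-_{j,k},\\
b_{j,k}=\prod_{n=0}^{k-1}(1+q_{ii}+\dots+q_{ii}^n)(1-q_{ii}^nq_{ij}^2).
\end{gather*}
Let $K^\pm$ be the subalgebra generated by all $y^\pm_{j,k}$, and let $\pi:\T\to\C[x_i]$ be the projection that kills the other generators. The following is standard, see \cite{He10,HS20}.

\begin{fact}\label{fact_K}
The algebra $K^\pm$ is free on the $y^\pm_{j,k}$, and $\T=\C[x_i]K^\pm=K^\pm\C[x_i]$. We have $(\mathrm{id}\otimes\pi)\Delta R=R\otimes1$ for $R\in K^+$ and $(\pi\otimes\mathrm{id})\Delta R=1\otimes R$ for $R\in K^-$. Moreover
\[ \Sh(y^+_{j,k})=b_{j,k}\,x_i^kx_j,\qquad \Sh(y^-_{j,k})=b_{j,k}\,x_jx_i^k. \]
\end{fact}

\begin{lemma}\label{lm_decomp}
Let $A$ be a pre-Nichols algebra, and let $A_i$ and $K^\pm(A)$ be the images of $\C[x_i]$ and $K^\pm$. Then multiplication $A_i\otimes K^\pm(A)\to A$ is bijective, and likewise in the opposite order.
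\end{lemma}
\begin{proof}
Let $R=\sum_{n\le N}x_i^nR_n$ with homogeneous $R_n\in K^+$. The component of $\Delta R$ in $\T\otimes\C x_i^N$ is $R_N\otimes x_i^N$, times a monomial in the $q_{jl}$. So if $R=0$ and $x_i^N\neq0$ in $A$, then $R_N=0$ in $A$. The other cases are symmetric.
\end{proof}

\section{Screening Operators and Distributions}

\subsection{The Distribution of a Word}

Let $w=x_{i_1}\cdots x_{i_n}$ be a word of degree $\gamma$. We call $i_a$ the \emph{colour} of the $a$-th variable and write $m_{ab},q_{ab}$ for $m_{i_ai_b},q_{i_ai_b}$. Note that $h(\gamma)=n+\sum_{a<b}m_{ab}$. Using principal branches we define
\[ \Phi_w(z)=\prod_{a<b}(z_a-z_b)^{m_{ab}},\qquad \im z_1>\dots>\im z_n. \]

\begin{lemma}\label{lm_bv}
The tempered distribution $\Phi_w(t+\ii\varepsilon)$ on $\R^n$ extends to the closed cone $\varepsilon_1\ge\dots\ge\varepsilon_n$. It is continuous in $(\varepsilon,m)$ and entire in $m$, and its order is locally bounded.
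\end{lemma}
\begin{proof}
We use the usual argument for boundary values. Let $Y=(n,\dots,1)$. For a Schwartz function $\psi$ put $g(\tau)=\int\Phi_w(t+\ii\varepsilon+\ii\tau Y)\psi(t)\,\dd t$. If $m$ and $\varepsilon$ are bounded and $0<\tau\le1$, the first factor is bounded by $C\tau^{-N}(1+|t|)^N$ for some $C$ and $N$. Differentiating $g$ replaces $\psi$ by $-\ii\partial_Y\psi$. For $\varepsilon$ in the open cone, Taylor's formula gives
\[ g(0)=\sum_{k\le N}\frac{(-1)^k}{k!}g^{(k)}(1)+\frac{(-1)^{N+1}}{N!}\int_0^1\tau^Ng^{(N+1)}(\tau)\,\dd\tau. \]
By dominated convergence the right side has the asserted properties on the closed cone.
\end{proof}

Let $\R^\gamma$ be the space with $\gamma_i$ coordinates of colour $i$. \emph{Symmetric} will always mean invariant under permutations that preserve colours.

\begin{definition}
Let $D_w$ be the symmetric distribution on $\R^\gamma$ that agrees on symmetric test functions with the boundary value of $\Phi_w$ at $\varepsilon=0$. We define $D_R$ for $R\in\T$ by linearity, and we let $J(m)$ be the graded subspace of all $R$ with $D_R=0$.
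\end{definition}

The distribution $D_w$ is invariant under simultaneous translation of all variables, and it is homogeneous of degree $h(\gamma)-n$.

\begin{lemma}\label{lm_D}
Let $R,R_1,\dots,R_n\in\T$ be homogeneous.
\begin{enumerate}[a)]
\item For symmetric $\psi$ we have, locally uniformly in $m$,
\[ D_{R_1\cdots R_n}(\psi)=\lim_{\varepsilon\to0}(D_{R_1}\otimes\dots\otimes D_{R_n})(\psi\,\Pi_\varepsilon),\qquad\varepsilon_1>\dots>\varepsilon_n. \]
Here $\Pi_\varepsilon=\prod(t_a-t_b+\ii\varepsilon_l-\ii\varepsilon_{l'})^{m_{ab}}$, with $a$ in block $l$ and $b$ in block $l'>l$.
\item Split the variables into groups $t',t''$ of degrees $\gamma',\gamma''$. On the open set $\min t'>\max t''$,
\[ D_R=C\prod_{a,b}(t'_a-t''_b)^{m_{ab}}\cdot(D\otimes D)(\Delta_{\gamma',\gamma''}R), \]
where $C>0$ depends only on $\gamma'$ and $\gamma''$.
\item Let $\Sh(R)=\sum r_ww$. If $\psi$ is symmetric and supported where all $t_a$ are distinct, then
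\[ D_R(\psi)=\sum_w r_w\int_{t_1>t_2>\cdots}\psi(t)\prod_{a<b}(t_a-t_b)^{m_{ab}}\,\dd t. \]
If all $\re m_{ij}\ge0$, this holds for every symmetric $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim a) is the continuity in Lemma \ref{lm_bv} along a face of the cone. In b) and c) it suffices to treat words, and then both sides are entire in $m$. So we may assume that all $\re m_{ij}\ge0$. The boundary value of $\Phi_w$ is then the function
\[ \prod_{a<b}|t_a-t_b|^{m_{ab}}\prod_{a<b,\ t_a<t_b}q_{ab}. \]
Summing over the ways to distribute the letters of $w$ among the two groups gives b). Summing over all orderings of the $t_a$ gives c).
\end{proof}

\subsection{Continuation of the Quantum Symmetrizer Formula}

Let $\psi$ be smooth and symmetric on $[0,2\pi]^n$. For $\re m_{ij}\ge0$ and $\re s\ge0$ define
\[ \F_w(m,s;\psi)=\int_{(0,2\pi)^n}\psi(t)\prod_a\Bigl(\sin\frac{t_a}2\Bigr)^s\prod_{a<b}\Bigl|2\sin\frac{t_a-t_b}2\Bigr|^{m_{ab}}\prod_{a<b,\ t_a<t_b}q_{ab}\;\dd t. \]
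Let $\rF_w$ be the same integral over $t_1>\dots>t_n$. At $s=0$ these are, up to normalization, the quantum monodromy numbers of \cite[Section 5]{Len21} in polar coordinates.

\begin{theorem}\label{thm_continuation}
Let $w$ have degree $\gamma$. Then $\F_w$ and $\rF_w$ extend to meromorphic functions of $(m,s)$, with values in the continuous functionals of $\psi$, and $\F_w=\rF_{\Sh(w)}$. The poles of $\F_w$ lie on the hyperplanes
\[ h(\delta)+|\delta|s\in-\N_0,\qquad 0\ne\delta\le\gamma. \]
Any further poles of $\rF_w$ lie on the hyperplanes where some $\delta\le\gamma$ is resonant.
\end{theorem}
\begin{proof}
The formula $\F_w=\rF_{\Sh(w)}$ is Lentner's decomposition of the cube into simplices. It persists under continuation.

To continue $\rF_w$ we use a sector decomposition. The points $t_a$ and the base point $0$ cut the circle $\R/2\pi\Z$ into $n+1$ gaps. Remove the largest gap, which leaves a chain of $n$ gaps. Remove the largest gap of this chain, which leaves at most two smaller chains, and continue with these. The outcome of this process divides the simplex into finitely many sectors.

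In a sector, attach to each chain $X$ that occurs the ratio $\varrho_X$ of its largest gap to the gap whose removal produced $X$. These ratios identify the sector with $[0,1]^n$, and the $t_a$ are smooth functions of them. Up to factors that are smooth and positive on $[0,1]^n$, the chord between two points is the product of the $\varrho_X$ over all chains containing both points. Up to such a factor the Jacobian is $\prod\varrho_X^{|X|-1}$, where $|X|$ counts gaps.

So the integrand is $\prod\varrho_X^{e_X-1}$ times a smooth function that is entire in $(m,s)$. Let $\delta$ be the total degree of the points $t_a$ in $X$. Then $e_X=h(\delta)+|\delta|s$ if $X$ contains the base point, and $e_X=h(\delta)-1$ with $|\delta|\geq2$ otherwise. Integration by parts gives a continuation with poles only where some $e_X\in-\N_0$.

It remains to exclude the poles with $e_X=h(\delta)-1$ for $\F_w$. Put
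\[ \chi=\prod_a\sin\frac{t_a}2,\qquad \omega=\prod_{a<b}\Bigl(\frac{2\sin((t_a-t_b)/2)}{t_a-t_b}\Bigr)^{m_{ab}}. \]
The function $\omega$ is smooth and nowhere zero on the open cube. Each of its derivatives grows at most like a power of the inverse distance to the boundary. So for bounded $m$ and sufficiently large $\re s$, the extension of $\chi^s\omega\psi$ by zero is as often differentiable as we wish, and
\begin{equation}\label{eq_FD}
\F_w(m,s;\psi)=D_w(\chi^s\omega\psi).
\end{equation}
The right side is holomorphic there. Every hyperplane whose equation does not involve $s$ meets such a region, so it is not a component of the polar divisor.
\end{proof}

\subsection{Screening Operators}

For $|z_1|>\dots>|z_n|$, a matrix coefficient of the product of the vertex operators of $e^{\alpha_{i_1}},\dots,e^{\alpha_{i_n}}$ on $\V_\lambda$ has the form
\[ f(z)\prod_az_a^{(\alpha_{i_a},\lambda)}\prod_{a<b}(z_a-z_b)^{m_{ab}}. \]
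Here $f$ is a symmetric Laurent polynomial. It comes from the normally ordered product, so it depends on the two vectors and on $\gamma$, but not on the order of the letters.

These $f$ span all symmetric Laurent polynomials. Indeed, the normally ordered product is an exponential in the power sums $\sum_{i_a=i}z_a^k$ with $k\neq0$. Their coefficients are independent creation and annihilation operators, because the $\alpha_i$ are linearly independent and the form is nondegenerate. So every monomial in the power sums is a linear combination of matrix coefficients.

Put $z_a=e^{\ii(2\pi-t_a)}$. The corresponding matrix coefficient of $\zem_{i_1}\cdots\zem_{i_n}$ is then $\F_w(m,0;e_\lambda f)$, see \cite[Sections 5.5 and 5.6]{Len21}. The factor $e_\lambda$ is the exponential of a symmetric affine function of $t$, and it does not depend on the order of the letters.

\begin{definition}\label{def_screening}
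For arbitrary $m$, let $\zem_w:\V_\lambda\to\overline\V_{\lambda+\gamma}$ be the map whose matrix coefficients are the constant terms at $s=0$ of $\F_w(m,s;e_\lambda f)$. We define $\zem_R$ for $R\in\T$ by linearity.
\end{definition}

If no $h(\delta)$ with $0\neq\delta\le\gamma$ is a nonpositive integer, then $\F_w$ is holomorphic at $(m,0)$. In that case $\zem_w$ is the analytic continuation of the product of screenings in \cite{Len21}. In the remaining cases a regularization cannot be avoided in general. For example, the closed formula in \cite[Section 6.2]{Len21} for $\zem_1^{p+1}$ has a pole at $m_{11}=-2/p$ for $p\geq2$.

\begin{theorem}\label{thm_kernel}
For every $m$ and every $\lambda$, we have $\zem_R=0$ on $\V_\lambda$ if and only if $R\in J(m)$.
\end{theorem}
\begin{proof}
We may take $R$ homogeneous. If $D_R=0$, then $\F_R(m,s;\psi)$ vanishes for large $\re s$ by \eqref{eq_FD}, hence for all $s$.

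Conversely let $\zem_R=0$, and let $\psi$ be symmetric with compact support in the open cube. The function $\psi/e_\lambda$ is a $C^\infty$-limit of symmetric Laurent polynomials, so the constant term of $\F_R(m,s;\psi)$ vanishes. For such $\psi$, formula \eqref{eq_FD} holds for all $s$, and this constant term is $D_R(\omega\psi)$. Hence $D_R$ vanishes on the open cube. By translation invariance and homogeneity it vanishes everywhere.
\end{proof}

The same proof applies to any fixed regular value of $s$. So the relations do not depend on the choice of the constant term.

\section{The Hopf Algebra of Screenings}

By the next theorem $J(m)$ is an ideal. We call $\cZ(m)=\T/J(m)$ the \emph{algebra of screenings}. Theorems \ref{thm_kernel} and \ref{thm_hopf} together prove Theorem \ref{A}.

\begin{theorem}\label{thm_hopf}
For every $m$, the space $J(m)$ is a Hopf ideal contained in $\ker\Sh$. If $R$ is a homogeneous element of $\ker\Sh\setminus J(m)$ of minimal degree, then $R$ is a defining relation of $\B(q)$ and its degree is resonant.
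\end{theorem}
\begin{proof}
By Lemma \ref{lm_D} a) the space $J=J(m)$ is an ideal, and by c) it lies in $\ker\Sh$. Let $R\in J$ be homogeneous. By b), the distribution $(D\otimes D)(\Delta_{\gamma',\gamma''}R)$ vanishes where $\min t'>\max t''$. It is invariant under separate translations of $t'$ and $t''$, so it vanishes everywhere. Thus $\Delta R\in J\otimes\T+\T\otimes J$. A connected graded bialgebra has an antipode, so $J$ is a Hopf ideal.

Now let $R\in\ker\Sh\setminus J$ have minimal degree $\gamma$, and put $n=|\gamma|\ge2$. The two ideals agree in lower degrees. Hence $R$ is a defining relation, and $\Delta_{\gamma',\gamma''}R\in J\otimes\T+\T\otimes J$ whenever $\gamma',\gamma''\ne0$. By b), the support of $D_R$ lies on the line $t_1=\dots=t_n$. Translation invariance gives
\[ D_R=P(\partial)\,\delta(t_1-t_n,\dots,t_{n-1}-t_n) \]
for a nonzero polynomial $P$ in $n-1$ variables. Comparing degrees of homogeneity gives $h(\gamma)-n=-(n-1)-\deg P$, that is, $h(\gamma)=1-\deg P$.
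\end{proof}

\begin{example}
If $m$ is positive definite with all $m_{ii}\le1$, then $h(\gamma)>|\gamma|/2$, so nothing is resonant. Hence the action of $\B(q)$ in \cite[Theorem 7.1]{Len21} is faithful, even on a single Fock module. For an arbitrary positive definite $m$ we have $h(\gamma)\to\infty$, so only finitely many relations have to be checked.
\end{example}

\section{Example: Powers and Iterated Commutators}

In this section and the next we fix $i$ and put $\kappa=m_{ii}/2$. We use the Mehta and Laguerre limits of the Selberg integral, see \cite{FW08}.

\subsection{Powers}

The following lemma is essentially in \cite{FL22}.

\begin{lemma}\label{lm_rank1}
We have $x_i^n\in J(m)$ if and only if $\kappa\in\Q_{>0}\setminus\Z$ and $n\ge\ord q_{ii}$.
\end{lemma}
\begin{proof}
For $\re\kappa>0$, Lemma \ref{lm_D} c) shows that $D_{x_i^n}$ is $\prod_{k<n}(1+q_{ii}+\dots+q_{ii}^k)$ times a nonzero function. Mehta's integral and Euler's reflection formula give
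\[ D_{x_i^n}\bigl(e^{-\sum t_a^2/2}\bigr)=(2\pi)^{n/2}\prod_{k=1}^ne^{\pi\ii(k-1)\kappa}\frac{\Gamma(1-\kappa)}{\Gamma(1-k\kappa)}. \]
Both sides are entire in $\kappa$, and the right side has no zeros for $\re\kappa\le0$.
\end{proof}

\subsection{Integrating Out One Colour}

We now write $t_a$ for the variables of colour $i$ and $u_l$ for the others. A variable of either kind is called $z_a$.

Let $R\in K^\pm$ be homogeneous of nonzero degree. By Fact \ref{fact_K} and Lemma \ref{lm_D} b), the distribution $D=D_R$ is supported where
\begin{equation}\label{eq_support}
\text{all }t_a\ge\min u\quad(\text{sign }+),\qquad\qquad\text{all }t_a\le\max u\quad(\text{sign }-).
\end{equation}
Differentiating $\Phi_w$ shows that it also satisfies the Ward identities
\begin{equation}\label{eq_ward}
D\Bigl(\sum_a\partial_a(z_a^{n+1}\psi)+\psi\sum_{a<b}m_{ab}\frac{z_a^{n+1}-z_b^{n+1}}{z_a-z_b}\Bigr)=0,\qquad n\ge0.
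\end{equation}
By \eqref{eq_support} we can define a symmetric distribution in $u$ by
\[ W_R^\pm(g)=D_R\bigl(g(u)\,e^{\mp\sum t_a}\bigr),\qquad g\in C_c^\infty. \]

\begin{lemma}\label{lm_faithful}
Let $D$ be a symmetric tempered distribution satisfying \eqref{eq_support} and \eqref{eq_ward}. If $D(g(u)e^{\mp\sum t_a})=0$ for all $g$, then $D=0$. In particular $W^\pm_R=0$ if and only if $R\in J(m)$.
\end{lemma}
\begin{proof}
Apply \eqref{eq_ward} to $\psi=f(t)g(u)e^{\mp\sum t_a}$, where $f$ is a symmetric polynomial. This expresses the value of $D$ on $(\sum t_a^{n+1})\psi$ through its values on functions of the same shape as $\psi$, with polynomials of degree at most $\deg f+n$. The power sums generate the symmetric polynomials. By induction on the degree, $D$ vanishes on all such $\psi$, and by symmetry also for non-symmetric $f$.

The Laplace transform $D(g(u)e^{\mp\sum\zeta_at_a})$ is holomorphic for $\re\zeta_a>0$. We have shown that its Taylor series at $(1,\dots,1)$ vanishes. So it is zero, and $D=0$.
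\end{proof}

\subsection{Iterated Commutators}

Let $\mu=m_{ij}$. Suppose first that $\re\kappa>0$ and $\re\mu>-1$. By Fact \ref{fact_K}, Lemma \ref{lm_D} c) and analytic continuation,
\begin{equation}\label{eq_cluster}
D_{y^\pm_{j,k}}(\psi)=b_{j,k}\int_\R\int_{\xi_1>\dots>\xi_k>0}\psi(u\pm\xi,u)\prod_a\xi_a^\mu\prod_{a<b}(\xi_a-\xi_b)^{2\kappa}\,\dd\xi\,\dd u.
\end{equation}
Hence $W^\pm_{y^\pm_{j,k}}$ is the function $c_{j,k}\,e^{\mp ku}$, and the Laguerre integral gives
\begin{equation}\label{eq_c}
c_{j,k}=b_{j,k}\prod_{n=0}^{k-1}\frac{\Gamma(1+\mu+n\kappa)\,\Gamma((n+1)\kappa)}{\Gamma(\kappa)}
=\prod_{n=0}^{k-1}\frac{2\pi\ii\,q_{ii}^nq_{ij}\,\Gamma(1-\kappa)}{\Gamma(1-(n+1)\kappa)\,\Gamma(-\mu-n\kappa)}.
\end{equation}
The last expression is entire, so the formula for $W^\pm$ holds for all $m$. By Lemma \ref{lm_faithful}, we have $y^\pm_{j,k}\in J(m)$ if and only if $c_{j,k}=0$.

\begin{example}
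For $m_{ij}=-1-N$ with $N\in\N_0$, the element $y^+_{j,1}$ is a Nichols relation with $h=1-N$, and $c_{j,1}\ne0$. So every resonant weight is attained by a relation that fails, even for positive definite $m$.
\end{example}

\section{Reflections}

\subsection{The Main Theorem}

\begin{definition}\label{def_reflectable}
We call $m$ \emph{reflectable at $i$} if for each $j\ne i$ the number $a_j=\max\{k:b_{j,k}\ne0\}$ is finite and one of the following holds:
\[ \text{(C)}\quad 2m_{ij}=-a_jm_{ii},\qquad\qquad\text{(T)}\quad(a_j+1)m_{ii}=2\ \text{ and }\ a_j\ge1. \]
We then put $\alpha_i'=-\alpha_i$ and $\alpha_j'=\alpha_j+a_j\alpha_i$. Primes indicate objects attached to this new basis.
\end{definition}

The $-a_j$ are the entries of the Cartan matrix of $\B(q)$. We have
\[ m_{ij}'=m_{ij}\ \text{ in case (C)},\qquad m'_{ij}=2\kappa-2-m_{ij}\ \text{ in case (T)}. \]
It follows that $m'$ is reflectable at $i$ with the same $a_j$. By \eqref{eq_c}, both $c_{j,k}$ and $c'_{j,k}$ are nonzero for $k\le a_j$ and zero for $k>a_j$.

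Let $\cK^\pm\subset K^\pm$ be the free subalgebra on the $y^\pm_{j,k}$ with $k\le a_j$. It surjects onto $K^\pm(\cZ(m))$. We define an algebra isomorphism
\[ \tau_i:\cK^-(m)\to\cK^+(m'),\qquad \frac{y^-_{j,k}}{c_{j,k}}\longmapsto\frac{y'^{+}_{j,a_j-k}}{c'_{j,a_j-k}}. \]
It preserves the grading by the lattice, because $\alpha_j+k\alpha_i=\alpha_j'+(a_j-k)\alpha_i'$.

\begin{maintheorem}\label{thm_reflection}
Let $m$ be reflectable at $i$, and let $R\in\cK^-(m)$ be homogeneous. If $j_l$ denotes the colour of $u_l$, then
\begin{equation}\label{eq_reflection}
W^-_R(g)=W^+_{\tau_iR}\bigl(g\,e^{\sum_la_{j_l}u_l}\bigr).
\end{equation}
Consequently $\tau_i$ induces an isomorphism of graded algebras $K^-(\cZ(m))\cong K^+(\cZ(m'))$.
\end{maintheorem}

\subsection{A Duality of Generalized Selberg Integrals}

Let $\kappa>0$. For $l=1,\dots,n$ let $\mu_l>-1$ and $k_l\in\N_0$, and let $\im u_1>\dots>\im u_n$. The $l$-th \emph{cluster} consists of the point $u_l$ with charge $\mu_l$ and of $k_l$ points $u_l\pm\xi_a$ with charge $2\kappa$. We choose the $\xi_a$ at random, independently for each cluster, with density proportional to
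\begin{equation}\label{eq_laguerre}
\prod_ae^{-\xi_a}\xi_a^{\mu_l}\prod_{a<b}(\xi_a-\xi_b)^{2\kappa},\qquad\xi_1>\dots>\xi_{k_l}>0.
\end{equation}
Let $G^\pm_{\mu,k}(u)$ be the expectation of $\prod(t-t')^{ee'/2\kappa}$. The product runs over all pairs of a point $t$ with charge $e$ and a point $t'$ with charge $e'$ in a later cluster.

\begin{theorem}\label{thm_duality}
Let $\mu'_l>-1$ and $k'_l\in\N_0$ be a second set of data such that for all $l$
\[ \mu_l'+2\kappa k_l'=-(\mu_l+2\kappa k_l),\qquad\mu_l'\in\{\mu_l,\ 2\kappa-2-\mu_l\}. \]
Then $G^-_{\mu,k}=G^+_{\mu',k'}$.
\end{theorem}

For $\kappa=\frac12$, $k=(1,0)$ and $k'=(0,1)$ this is Kummer's transformation of the confluent hypergeometric function $U$.

\begin{proof}
\emph{Step 1: Primary fields.} Consider the rank one Fock modules $\mathcal F_\lambda$ and the vertex operators $V_\mu(z)$ from $\mathcal F_\lambda$ to $\mathcal F_{\lambda+\mu}$. We normalize them so that $V_\mu(z)V_{\mu'}(z')$ is $(z-z')^{\mu\mu'/2\kappa}$ times the normally ordered product. There is a Virasoro action for which $\mathcal F_\lambda$ has lowest weight
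\[ \mathsf h_\lambda=\lambda(\lambda+2-2\kappa)/4\kappa \]
and $V_\mu$ is \emph{primary} of weight $\mathsf h_\mu$. This means
\[ [L_\nu,V_\mu(z)]=\bigl(z^{\nu+1}\partial_z+(\nu+1)\mathsf h_\mu z^\nu\bigr)V_\mu(z),\qquad\nu\in\Z. \]
Note that $\mathsf h_{2\kappa}=1$ and $\mathsf h_\lambda=\mathsf h_{2\kappa-2-\lambda}$.

By the Kac determinant formula \cite{KR87}, the Verma module of weight $\mathsf h_\lambda$ is irreducible for all but countably many $\lambda$. For these $\lambda$ it is isomorphic to both $\mathcal F_\lambda$ and $\mathcal F_{2\kappa-2-\lambda}$, by comparing characters. A primary field of given weight between two irreducible Verma modules is determined by its \emph{top coefficient}, the matrix coefficient between the two lowest weight vectors.

\emph{Step 2: Screened fields.} Following \cite{Fe89}, put
\[ \phi^\pm_{\mu,k}(U)=\int V_\mu(U)V_{2\kappa}(z_1)\cdots V_{2\kappa}(z_k)\,\dd z,\qquad z_a=Ue^{\mp\ii\theta_a},\quad 2\pi>\theta_1>\dots>\theta_k>0, \]
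with a continuous branch of the integrand. The matrix coefficients converge absolutely, since $\kappa>0$ and $\mu>-1$.

This field is primary of weight $\mathsf h_\mu$. Indeed, the defect in its commutator with $L_\nu$ is the integral of the divergence of the integrand times $\sum_a(z_a^{\nu+1}-U^\nu z_a)\partial_{z_a}$. This vector field is tangent to the faces $z_a=z_b$ and $z_a=U$, so the boundary terms vanish.

On $\mathcal F_\lambda$, the top coefficient of $\phi^\pm_{\mu,k}(U)$ is a constant times a power of $U$ times the total mass of the complex measure
\begin{equation}\label{eq_measure}
\prod_ae^{\mp\ii\theta_a(\lambda+1+\mu/2+(k-1)\kappa)}\Bigl(\sin\frac{\theta_a}2\Bigr)^\mu\prod_{a<b}\Bigl(\sin\frac{\theta_a-\theta_b}2\Bigr)^{2\kappa}\dd\theta.
\end{equation}
Let $|U_1|>\dots>|U_n|$, and apply $\phi^\pm_{\mu_1,k_1}(U_1)\cdots\phi^\pm_{\mu_n,k_n}(U_n)$ to $\mathcal F_\lambda$. Divide the top coefficient of this product by those of its factors, assuming they are nonzero. The quotient is
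\[ Q^\pm_{\mu,k,\lambda}=\int\prod(1-z'/z)^{ee'/2\kappa}. \]
The product runs over pairs of points in different clusters, with $|z'|<|z|$. The integral is taken against the measures \eqref{eq_measure} of the $n$ factors, each normalized to total mass one.

Put $\lambda'=2\kappa-2-\lambda$. By the first hypothesis, each Fock module that occurs for $(\mu',k',\lambda')$ is the reflection of the corresponding module for $(\mu,k,\lambda)$. By the second, $\mathsf h_{\mu_l'}=\mathsf h_{\mu_l}$. So by Step 1 the normalized factors are identified with each other, and
\begin{equation}\label{eq_blocks}
Q^-_{\mu,k,\lambda}=Q^+_{\mu',k',\lambda'}
\end{equation}
for all $\lambda$ outside a countable set, provided the masses are nonzero.

\emph{Step 3: The limit.} Put $\lambda=\ii N$, $U_l=e^{-\ii u_l/N}$ and $\theta_a=\xi_a/N$, and let $N\to+\infty$ outside the countable set. On both sides of \eqref{eq_blocks} the exponential in \eqref{eq_measure} is $e^{-\xi_a+O(\xi_a/N)}$. After multiplication by a power of $N$, the measure therefore tends to \eqref{eq_laguerre}. Where all $\theta_a\le\pi$ it is dominated by a constant multiple of \eqref{eq_laguerre}. The remaining region has total variation $O(N^Ce^{-\pi N})$. In particular the masses are nonzero for large $N$.

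The points of the $l$-th cluster are $z=e^{-\ii t/N}$ with $t=u_l$ or $t=u_l\pm\xi_a$. If $z'$ lies in a later cluster, then
\[ N(1-z'/z)\longrightarrow-\ii(t-t'). \]
The left side has modulus at most $|t-t'|$, and its real part is bounded below by a positive constant. By dominated convergence, $N^\sigma Q^\pm$ tends to $e^{-\pi\ii\sigma/2}G^\pm(u)$, where
\[ \sigma=\frac1{2\kappa}\sum_{l<l'}(\mu_l+2\kappa k_l)(\mu_{l'}+2\kappa k_{l'}). \]
This number is the same for both sets of data, so \eqref{eq_blocks} gives the claim.
\end{proof}

\subsection{Proof of the Main Theorem}

It suffices to take $R=\prod_ly^-_{j_l,k_l}$. Put $k_l'=a_{j_l}-k_l$ and $R'=\prod_ly'^+_{j_l,k_l'}$. We have to show that for symmetric $g$
\begin{equation}\label{eq_entire}
\prod_lc'_{j_l,k'_l}\cdot W^-_R(g)=\prod_lc_{j_l,k_l}\cdot W^+_{R'}\bigl(g\,e^{\sum_la_{j_l}u_l}\bigr).
\end{equation}
We keep the $a_j$ fixed and vary $m$ subject to the equations (C) and (T). Both sides are entire in $m$. This lets us assume that $\kappa>0$ and that all $m_{ij}$ and $m'_{ij}$ are real and greater than $-1$:
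\begin{itemize}
\item If all $j$ are of type (C), we vary $\kappa$ with $m_{ij}=m'_{ij}=-a_j\kappa$. The inequalities hold for all small $\kappa>0$.
\item Otherwise $\kappa=1/p$ with $p\ge2$, and all $a_j\le p-1$. For $j$ of type (C) we have $m_{ij}=m_{ij}'=-a_j/p>-1$. For $j$ of type (T) we vary $m_{ij}$, and the inequalities hold on the interval $(-1,-1+2/p)$.
\end{itemize}
Put $\mu_l=m_{ij_l}$ and $\mu_l'=m'_{ij_l}$. These data satisfy the hypotheses of Theorem \ref{thm_duality}. By Lemma \ref{lm_D} a) and \eqref{eq_cluster},
\begin{align*}
W^-_R(g)&=\prod_lc_{j_l,k_l}\cdot\lim_{\varepsilon\to0}\int g(u)\,e^{\sum k_lu_l}\,(\Psi\,G^-_{\mu,k})(u+\ii\varepsilon)\,\dd u,\\
W^+_{R'}(g)&=\prod_lc'_{j_l,k'_l}\cdot\lim_{\varepsilon\to0}\int g(u)\,e^{-\sum k'_lu_l}\,(\Psi\,G^+_{\mu',k'})(u+\ii\varepsilon)\,\dd u.
\end{align*}
Here $\Psi=\prod_{l<l'}(u_l-u_{l'})^{(\alpha_{j_l}^\perp,\alpha_{j_{l'}}^\perp)}$, where $\alpha_j^\perp$ is the component of $\alpha_j$ orthogonal to $\alpha_i$. This factor is the same for both bases. Now \eqref{eq_entire} follows from Theorem \ref{thm_duality}. The last assertion of the Main Theorem follows from Lemma \ref{lm_faithful}.\qed

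\section{Applications to Nichols Algebras and Quantum Groups}

\subsection{Realizations of Finite-Dimensional Nichols Algebras}

Let $\B(q)$ be finite-dimensional. Following \cite{FL22}, we say that $m$ \emph{realizes} $\B(q)$ if $m$ and all its iterated reflections are reflectable at every $i$.

Choose a reduced expression of the longest element of the Weyl groupoid. It gives bases $\Pi_0,\dots,\Pi_M$ of the lattice, where $\Pi_0=\{\alpha_i\}$, $\Pi_l$ is the reflection of $\Pi_{l-1}$ at the index $i_l$, and $\Pi_M=-\Pi_0$ as sets. Let $\beta_l$ be the $i_l$-th element of $\Pi_{l-1}$. Then $\beta_1,\dots,\beta_M$ are the positive roots, each occurring once \cite[Section 2]{An16}. Their norms lie in $\Q\setminus2\Z$. We write $H(A)$ for the Hilbert series with respect to the lattice grading.

\begin{lemma}\label{lm_hilbert}
For each $l$ let $A^l$ be a pre-Nichols algebra for the basis $\Pi_l$. Suppose that the subalgebras $K^\pm$ of $A^{l-1}$ and of $A^l$ at the index $i_l$ have the same Hilbert series. Then
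\[ H(A^0)=\prod_{l=1}^MH\bigl(A^{l-1}_{i_l}\bigr). \]
\end{lemma}
\begin{proof}
Let $e_l(\gamma)$ be the coefficient of $t^\gamma$ in $\log H(A^l)$, extended by zero outside $\N_0\Pi_l$. Lemma \ref{lm_decomp} gives $e_{l-1}(\gamma)=e_l(\gamma)$ for $\gamma\notin\Z\beta_l$. It also shows that for $\gamma\in\N\beta_l$ the number $e_{l-1}(\gamma)$ is the corresponding coefficient of $\log H(A^{l-1}_{i_l})$.

Let $0\ne\gamma\in\N_0\Pi_0$. If $\gamma\in\N\beta_l$, then $e_0(\gamma)=e_{l-1}(\gamma)$. If $\gamma$ is not a multiple of a root, then $e_0(\gamma)=e_M(\gamma)=0$.
\end{proof}

An index $i$ is a \emph{Cartan vertex} if $q_{ij}^2=q_{ii}^{-a_j}$ for all $j\ne i$. We need the following results of Angiono \cite[Sections 2 and 3]{An16}, which build on \cite{He10}.

\begin{fact}\label{fact_angiono}
The distinguished pre-Nichols algebra $\tilde\B(q)=\T/\tilde J$ has these properties.
\begin{enumerate}[a)]
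\item We have $y^+_{j,a_j+1}\in\tilde J$. Moreover $x_i^n\in\tilde J$ if and only if $i$ is not a Cartan vertex and $n\ge\ord q_{ii}$.
\item It is the positive part of a quantum double $U(q)$ with triangular decomposition. The negative generators $F_i$ and certain grouplike elements $L_i$ satisfy
\[ L_ix_j=q_{ij}^{-1}x_jL_i,\qquad[y^+_{j,n},F_i]=-\frac{b_{j,n}}{b_{j,n-1}}\,L_i\,y^+_{j,n-1}\quad(1\le n\le a_j). \]
\item There are isomorphisms $T_i:U(q)\to U(q')$ with $T_i(x_i)=F_iL_i^{-1}$ and $T_i(x_j)=y'^+_{j,a_j}$.
\item The root vectors $x_{\beta_l}=T_{i_1}\cdots T_{i_{l-1}}(x_{i_l})$ lie in $\tilde\B(q)$, and the ordered monomials in them span $\tilde\B(q)$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lm_compare}
The elements $y^-_{j,a_j+1}$ lie in $\tilde J$. On each homogeneous component of $\cK^-$, the maps $T_i$ and $\tau_i$ to $\tilde\B(q')$ agree up to a nonzero scalar.
\end{lemma}
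\begin{proof}
We drop the index $j$ and put $n=a-k$. Suppose that $T_i(y^-_k)=\ell_k\,y'^+_n$ for a scalar $\ell_k$. Then b) and c) give $T_i(y^-_{k+1})=\ell_k[y'^+_n,F_i]L_i^{-1}$. This vanishes for $k=a$, which proves the first claim. For $k<a$ it gives
\[ \ell_{k+1}/\ell_k=-q_{ii}^{k+1}q_{ij}\,b'_n/b'_{n-1}. \]
The corresponding ratio for $\tau_i$ is $(c_{k+1}/c_k)(c'_n/c'_{n-1})$. In both cases (C) and (T) we have
\[ \{1-(k+1)\kappa,\ -m_{ij}-k\kappa\}=\{n\kappa,\ 1+m_{ij}'+(n-1)\kappa\}. \]
Use the second expression in \eqref{eq_c} for $c$ and the first for $c'$. The Gamma factors that depend on $k$ cancel, and the ratio becomes
\[ 2\pi\ii\,\frac{\Gamma(1-\kappa)}{\Gamma(\kappa)}\,q_{ii}^kq_{ij}\,b'_n/b'_{n-1}. \]
Since $\kappa\notin\Z$, the two ratios differ by a nonzero constant that is independent of $j$ and $k$. So the two maps differ by a rescaling of the generators $x_1,\dots,x_r$.
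\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Main Theorem \ref{thm_reflection}, Lemma \ref{lm_hilbert} applies to the algebras of screenings of the bases $\Pi_l$. With Lemma \ref{lm_rank1} this gives the Hilbert series \eqref{eq_hilbert}.

Next we show $\tilde J\subset J$. Consider the pre-Nichols algebra $A=\T/(J+\tilde J)$ for each basis. Both ideals contain the $y^\pm_{j,k}$ with $k>a_j$. Together with Lemma \ref{lm_decomp} this gives
\[ (J+\tilde J)\cap\cK^\pm=(J\cap\cK^\pm)+(\tilde J\cap\cK^\pm). \]
The map $\tau_i$ respects the first summand by Main Theorem \ref{thm_reflection}, and the second by Lemma \ref{lm_compare}. So Lemma \ref{lm_hilbert} applies to these algebras as well.

If $i$ is not a Cartan vertex, then some $j$ is of type (T), so $m_{ii}>0$. By Lemma \ref{lm_rank1} and Fact \ref{fact_angiono} a), every power of $x_i$ in $\tilde J$ therefore lies in $J$. Thus $A_i=\cZ(m)_i$ for every basis and every $i$. It follows that $H(A)=H(\cZ(m))$, and so $\tilde J\subset J$.

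Now let $(\beta_l,\beta_l)>0$ and $N=N_{\beta_l}$. Put $X_k=T_{i_k}\cdots T_{i_{l-1}}(x_{i_l})$ for $k\le l$. These are root vectors, so they lie in the positive parts. For $k<l$ write $X_{k+1}=\sum R_nx_{i_k}^n$ with $R_n\in K^-$. Its image $X_k=\sum T_{i_k}(R_n)(F_{i_k}L_{i_k}^{-1})^n$ lies in the positive part, so $X_{k+1}\in K^-$ by the triangular decomposition. Lemma \ref{lm_rank1} shows that $X_l^N$ vanishes in the algebra of screenings. By Lemma \ref{lm_compare} and Main Theorem \ref{thm_reflection}, so do $X_{l-1}^N,\dots,X_1^N=x_{\beta_l}^N$.

Hence the quotient of $\tilde\B(q)$ in Theorem \ref{B} surjects onto $\cZ(m)$. By Fact \ref{fact_angiono} d), its Hilbert series is at most \eqref{eq_hilbert}. So the surjection is an isomorphism. Finally, the Hilbert series of $\B(q)$ is \eqref{eq_hilbert} with all factors truncated.
\end{proof}

\begin{example}[$\mathfrak{sl}(2|1)$]
Let $m_{11}=m_{22}=1$ and $m_{12}\in\Q\setminus\Z$. This is a realization whose positive roots have norms $1$, $1$ and $2+2m_{12}$. The relations $\zem_1^2=\zem_2^2=0$ always hold. The non-simple root vector is truncated if and only if $m_{12}>-1$.
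\end{example}

\begin{example}[A resonant relation that holds]\label{ex_A3}
Rescale the root lattice $A_3$ by $3/2$. Then all $q_{ii}=-1$, and $\B(q)$ has a defining relation of degree $\alpha_1+2\alpha_2+\alpha_3$. Its validity for screenings was left open in \cite{FL22}. It has $h=1$, but it holds by Theorem \ref{B}. So the converse of Theorem \ref{A} b) is false.
\end{example}

\subsection{Quantum Groups at Arbitrary Parameter}

Let $m_{ij}=\eta(\alpha_i,\alpha_j)_\g$, normalized so that $d_i=(\alpha_i,\alpha_i)_\g/2\in\{1,2,3\}$. We let $\eta$ vary near a fixed $\eta_0\in\C$. Let $\cO$ be the ring of holomorphic germs at $\eta_0$, and let $\mathbb K$ be its field of fractions. Put $v=e^{\pi\ii\eta}$, $v_i=v^{d_i}$ and $\kappa_i=d_i\eta$. We write $[n]_i!$ for the symmetric quantum factorial in $v_i$.

Let $\mathbf U$ be the positive part of the quantum group over $\mathbb K$, with generators $E_i$. We use the following results from \cite[Chapters 33, 38 and 40]{Lu93}.
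\begin{itemize}
\item The algebra $\mathbf U$ is the Nichols algebra, and it is presented by the Serre relations.
\item Let $f^\pm_{j,k}$ be $y^\pm_{j,k}/[k]_i!$, written in the generators $E_i$ and $E_j$. Lusztig's automorphism $T_i=T''_{i,1}$ restricts to an isomorphism $K^-(\mathbf U)\to K^+(\mathbf U)$ with $f^-_{j,k}\mapsto f^+_{j,a_j-k}$. Moreover $K^-(\mathbf U)=\mathbf U\cap T_i^{-1}\mathbf U$.
\item For a reduced word, the root vectors $E_{\beta_l}=T_{i_1}\cdots T_{i_{l-1}}(E_{i_l})$ lie in $\mathbf U$. For the longest element, the ordered monomials in them are a basis.
\end{itemize}
\emph{Lusztig's form} $\mathbf U^{\mathrm L}$ and the \emph{De Concini--Procesi form} $\mathbf U^{\mathrm P}$ are the $\cO$-spans of
\[ \prod_l\frac{E_{\beta_l}^{n_l}}{[n_l]_{i_l}!}\qquad\text{and}\qquad\prod_l\bigl((v_{i_l}-v_{i_l}^{-1})E_{\beta_l}\bigr)^{n_l} \]
respectively, see \cite[Chapter 41]{Lu93} and \cite{DP93}. We identify
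\[ x_i=\nu_iE_i,\qquad\nu_i=\frac{2\pi\ii}{v_i\,\Gamma(\kappa_i)}. \]
If $\re\eta_0>0$, then $\nu_i$ is a unit of $\cO$. If $\re\eta_0\le0$, it is a unit times $v_i-v_i^{-1}$.

By \eqref{eq_c} the Serre relations lie in $J(m)$ for all $\eta$. So every $R\in\mathbf U$ has a distribution $D_R$ that is meromorphic in $\eta$. Let $\cR\subset\mathbf U$ be the $\cO$-module of those $R$ for which $D_R$ is holomorphic at $\eta_0$.

\begin{theorem}\label{thm_forms}
We have $\cR=\mathbf U^{\mathrm L}$ if $\re\eta_0>0$, and $\cR=\mathbf U^{\mathrm P}$ if $\re\eta_0\le0$.
\end{theorem}
\begin{proof}
\emph{Rank one.} By Lemma \ref{lm_rank1} and its proof, $\cR_i=\cR\cap\mathbb K[x_i]$ has the basis $x_i^{\langle n\rangle}=x_i^n/[n]_i!$ if $\re\eta_0>0$, and the basis $x_i^{\langle n\rangle}=x_i^n$ otherwise. The distributions of these basis elements are nonzero at $\eta_0$.

\emph{Products.} Let $R,R'\in\cR$. The limit in Lemma \ref{lm_D} a) for $D_{RR'}$ is uniform on a small circle around $\eta_0$, and its terms are holomorphic inside. So $\cR$ is a subalgebra.

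Let $R=\sum_{n\le N}x_i^{\langle n\rangle}R_n\in\cR$ with $R_n\in K^+$. Lemma \ref{lm_D} b) and the computation in Lemma \ref{lm_decomp} show that $D_{R_N}\otimes D_{x_i^{\langle N\rangle}}$ is holomorphic at $\eta_0$ where the two groups of points are separated. By translation invariance it is holomorphic everywhere, so $R_N\in\cR$. Induction on $N$ gives
\begin{equation}\label{eq_R1}
\cR=\cR_i\otimes_\cO(\cR\cap K^+).
\end{equation}

\emph{Reflections.} For non-rational $\eta$ the matrix $m$ is reflectable of type (C), and $m'=m$. Put $\Gamma_k=\prod_{n=1}^k\Gamma(n\kappa_i)$ and $a=a_j$. Then \eqref{eq_c} reads
\[ c_{j,k}=[k]_i!\;\nu_i^k\,\sigma_k,\qquad\sigma_k=v_i^{-k(a-k)}\,\frac{\Gamma_k\Gamma_{a-k}}{\Gamma_a}=\sigma_{a-k}. \]
Therefore $y^\pm_{j,k}/c_{j,k}=\nu_jf^\pm_{j,k}/\sigma_k$, and so $\tau_i=T_i$ on $K^-(\mathbf U)$.

For $R\in K^\pm$ we claim that $D_R$ is holomorphic at $\eta_0$ if and only if $W^\pm_R$ is. Indeed, the leading Laurent coefficient of $D_R$ satisfies \eqref{eq_support} and \eqref{eq_ward} at $\eta_0$. By Lemma \ref{lm_faithful} it contributes a nonzero coefficient to $W^\pm_R$. Now \eqref{eq_reflection} gives
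\begin{equation}\label{eq_R2}
T_i(\cR\cap K^-)=\cR\cap K^+.
\end{equation}

\emph{Induction.} Let $\mathbf U_l$ be the span of the ordered monomials in the root vectors of the reduced word $(i_l,\dots,i_M)$, with $\mathbf U_{M+1}=\mathbb K$. Then $\mathbf U_1=\mathbf U$ and $\mathbf U_l=\mathbb K[x_{i_l}]\otimes T_{i_l}\mathbf U_{l+1}$, where $\mathbf U_{l+1}$ lies in the subalgebra $K^-$ for the index $i_l$. By \eqref{eq_R1} and \eqref{eq_R2},
\[ \cR\cap\mathbf U_l=\cR_{i_l}\otimes_\cO T_{i_l}(\cR\cap\mathbf U_{l+1}). \]
So $\cR$ has the basis $\prod_lT_{i_1}\cdots T_{i_{l-1}}\bigl(x_{i_l}^{\langle n_l\rangle}\bigr)$. Up to units, this is the basis of $\mathbf U^{\mathrm L}$ or of $\mathbf U^{\mathrm P}$ given above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
An element $R\in\cR$ has $D_R=0$ at $\eta_0$ if and only if $R\in(\eta-\eta_0)\cR$. So the algebra of screenings at $\eta_0$ is the subalgebra of $\cR/(\eta-\eta_0)\cR$ generated by the $x_i$. Now apply Theorem \ref{thm_forms}.
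\end{proof}

The proof shows more for $\re\eta_0>0$. The divided powers of the screenings are then convergent integrals over ordered configurations, and their distributions generate a faithful copy of the whole of Lusztig's form.

\subsection{Outlook}

Two questions remain. By Example \ref{ex_A3}, the first cannot be answered in terms of conformal weights alone.

\begin{problem}
Determine $\cZ(m)$ for resonant matrices outside Theorems \ref{B} and \ref{C}, for instance for rescaled root lattices of Kac--Moody algebras. Main Theorem \ref{thm_reflection} still applies there, but Lemma \ref{lm_hilbert} gives no information on imaginary roots.
\end{problem}

\begin{problem}
Extend Theorem \ref{A} to screening operators of arbitrary vertex algebras, where \cite{Len21} predicts Nichols algebras of non-diagonal braidings.
\end{problem}

\begin{thebibliography}{BMP90}

\bibitem[An16]{An16} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups 21 (2016), 1--33, arXiv:1405.6681.

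\bibitem[BMP90]{BMP90} P. Bouwknegt, J. McCarthy, K. Pilch, \emph{Quantum group structure in the Fock space resolutions of $\widehat{sl}(n)$ representations}, Comm. Math. Phys. 131 (1990), 125--155.

\bibitem[DP93]{DP93} C. De Concini, C. Procesi, \emph{Quantum groups}, Lecture Notes in Math. 1565, Springer, 1993, 31--140.

\bibitem[Fe89]{Fe89} G. Felder, \emph{BRST approach to minimal models}, Nuclear Phys. B 317 (1989), 215--236.

\bibitem[FF96]{FF96} B. Feigin, E. Frenkel, \emph{Integrals of motion and quantum groups}, Lecture Notes in Math. 1620, Springer, 1996, 349--418.

\bibitem[FL22]{FL22} I. Flandoli, S. Lentner, \emph{Algebras of non-local screenings and diagonal Nichols algebras}, SIGMA 18 (2022), 018, arXiv:1911.11040.

\bibitem[FW08]{FW08} P. Forrester, S. O. Warnaar, \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. 45 (2008), 489--534.

\bibitem[Ga18]{Ga18} D. Gaitsgory, \emph{A conjectural extension of the Kazhdan--Lusztig equivalence}, arXiv:1810.09054.

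\bibitem[He10]{He10} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra 323 (2010), 2130--2182.

\bibitem[HS20]{HS20} I. Heckenberger, H.-J. Schneider, \emph{Hopf algebras and root systems}, Amer. Math. Soc., 2020.

\bibitem[KR87]{KR87} V. Kac, A. Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem[KS20]{KS20} M. Kapranov, V. Schechtman, \emph{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. 16 (2020), 573--657.

\bibitem[Len21]{Len21} S. Lentner, \emph{Quantum groups and Nichols algebras acting on conformal field theories}, Adv. Math. 378 (2021), 107517, arXiv:1702.06431.

\bibitem[Len26]{Len26} S. Lentner, \emph{Lecture notes on Nichols algebras}, arXiv:2602.00651.

\bibitem[LS16]{LS16} A. Litvinov, L. Spodyneiko, \emph{On W algebras commuting with a set of screenings}, arXiv:1609.06271.

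\bibitem[Lu93]{Lu93} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Na15]{Na15} H. Nagoya, \emph{Irregular conformal blocks, with an application to the fifth and fourth Painlev\'e equations}, J. Math. Phys. 56 (2015), 123505.

\bibitem[Se14]{Se14} A. Semikhatov, \emph{Virasoro central charges for Nichols algebras}, in: Conformal field theories and tensor categories, Springer, 2014, 67--92.

\bibitem[ST12]{ST12} A. Semikhatov, I. Tipunin, \emph{The Nichols algebra of screenings}, Commun. Contemp. Math. 14 (2012), 1250029, arXiv:1101.5810.

\bibitem[Su23]{Su23} E. Sussman, \emph{The singularities of Selberg- and Dotsenko--Fateev-like integrals}, arXiv:2301.03750.

\bibitem[TK86]{TK86} A. Tsuchiya, Y. Kanie, \emph{Fock space representations of the Virasoro algebra: intertwining operators}, Publ. Res. Inst. Math. Sci. 22 (1986), 259--327.

\end{thebibliography}

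\end{document}
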